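\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{sublemma}{Sublemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conventions}{Conventions}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\wo}{\omega_1}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\newcommand{\property}[2]{\begin{itemize}\item[#1.] #2\end{itemize}}
\title{Luzin subfamilies and open colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under OCA and $\mathfrak p>\wo$, an uncountable almost disjoint family which is not anti-Luzin contains a Luzin family. Neither hypothesis can be omitted. In ZFC we find an exact equivalent of the strong form of this dichotomy, and we construct an anti-Luzin family with no uncountable tree subfamily, answering a question of Roitman and Soukup.
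\end{abstract}

\maketitle

\section{Introduction}

We ask what it takes to find a Luzin family inside an almost disjoint family, and what a family can look like if it contains none.

In the next two definitions $\mathcal A$ is an uncountable almost disjoint family of subsets of a countable set.

\begin{definition}
$\mathcal A$ is \emph{Luzin} iff it has a 1-1 enumeration $\{a_\alpha:\alpha<\wo\}$ in which $\{\alpha<\beta:a_\alpha\cap a_\beta\subset w\}$ is finite for each $\beta$ and each finite $w$. It is \emph{Luzin$^*$} iff it has one in which $\{\alpha<\beta:|a_\alpha\cap a_\beta|\le n\}$ is finite for each $\beta$ and each $n<\omega$.
\end{definition}

\begin{definition}
$\mathcal A$ is \emph{near-Luzin} iff the unions of any two uncountable subfamilies have infinite intersection. It is \emph{anti-Luzin} iff it has no near-Luzin subfamily.
\end{definition}

Luzin$^*$ implies Luzin, Luzin implies near-Luzin, and Luzin families exist in ZFC. Roitman and Soukup \cite[Theorem 0.6]{RS} proved the following dichotomy from $\MA$: a family which is not anti-Luzin has a Luzin subfamily. They refuted it from the stick principle, hence from CH. Abraham and Shelah \cite{AS} showed that under $\MA$ a near-Luzin family of size $\wo$ is even a countable union of Luzin$^*$ families.

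These positive results apply Martin's axiom to a partial order built from the family. We show that, in the presence of the Open Coloring Axiom, the $\sigma$-centered case of Martin's axiom is enough.

\begin{theorem}\label{main}
Assume OCA and $\mathfrak p>\wo$. Then an uncountable almost disjoint family which is not anti-Luzin has a Luzin$^*$ subfamily.
\end{theorem}

This hypothesis is incomparable with $\MA$; for instance, it allows Suslin trees. OCA has been used before to find the $n$-Luzin gaps of \cite{HG}; see \cite{GHK2}. The difficulty with Luzin families is that their definition refers to a well-order, and is not a condition on one pair at a time.

The proof of theorem \ref{main} works for a wide class of relations on $\wo$.

\begin{definition}
A \emph{rectangle} is a set $A\times B$ with $A,B\subset\wo$. A relation $R\subset\wo\times\wo$ is \emph{closed} iff its complement is a countable union of rectangles. It is \emph{thin} iff it contains no rectangle with both sides uncountable.
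\end{definition}

It turns out that almost disjoint families already account for the whole class.

\begin{theorem}\label{equiv}
The following are equivalent in ZFC.
\begin{itemize}
\item[(a)] Every uncountable almost disjoint family is anti-Luzin or has a Luzin$^*$ subfamily.
\item[(b)] For any thin closed relations $R_n$ $(n<\omega)$ there is an uncountable $Y\subset\wo$ such that $\{\alpha\in Y\cap\beta:(\alpha,\beta)\in R_n\}$ is finite for all $\beta\in Y$, $n<\omega$.
\end{itemize}
\end{theorem}

\begin{corollary}
If \ref{equiv}(a) holds, in particular under OCA and $\mathfrak p>\wo$, then every $(\wo,\wo)$-gap and every $\wo$-tower is Hausdorff in the sense of \cite{BC}.
\end{corollary}

\begin{proof}
For a gap $(u_\alpha,v_\alpha)_{\alpha<\wo}$, apply \ref{equiv}(b) to the closed relations $u_\alpha\cap v_\beta\subset n$. They are thin: if one contained $A\times B$ with $A,B$ uncountable, $\bigcup_{\alpha\in A}u_\alpha$ would fill the gap. For a strictly $\subset^*$-increasing tower use the relations $u_\alpha\setminus u_\beta\subset n$, which are thin because they imply $\alpha\le\beta$.
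\end{proof}

Borodulin-Nadzieja and Chodounsk\'y \cite{BC} asked whether OCA has this consequence. The corollary says that it does when $\mathfrak p>\wo$.

Both hypotheses of theorem \ref{main} are needed, and its conclusion cannot be replaced by that of Abraham and Shelah.

\begin{theorem}\label{sharp}
Each of the following is consistent relative to ZFC.
\begin{itemize}
\item[(a)] $\MA$ holds for Knaster partial orders, so $\mathfrak p>\wo$, and some near-Luzin family has no Luzin subfamily.
\item[(b)] OCA holds and some near-Luzin family has no Luzin subfamily.
\item[(c)] OCA holds, $\mathfrak p>\wo$, and some near-Luzin family of size $\wo$ is not a countable union of Luzin$^*$ families.
\end{itemize}
\end{theorem}

One might also hope to improve the other side of the dichotomy. A \emph{tree family} is an uncountable almost disjoint family whose members are, mod finite, branches of a countable tree. Tree families are anti-Luzin. Question 4.2 of \cite{RS} asks for a ZFC example of an anti-Luzin family containing no tree family. Examples were known from CH and a Suslin line \cite{RS}, and later from CH alone \cite{BGP}.

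\begin{theorem}\label{notree}
In ZFC there is an anti-Luzin family which contains no tree family.
\end{theorem}

Sections 1 to 4 prove the four theorems in the order stated.

\begin{conventions}
Members of almost disjoint families are infinite. For distinct $x,y\in2^\omega$, $\Delta(x,y)$ is the length of their longest common initial segment. Graphs are symmetric and irreflexive. OCA is Todorcevic's axiom \cite{T}: an open graph on a separable metrizable space is countably chromatic or has an uncountable clique. By \cite{B}, $\mathfrak p>\wo$ is equivalent to $\MA$ for $\sigma$-centered partial orders. A Luzin or Luzin$^*$ subfamily of $\{a_\alpha:\alpha<\wo\}$ can always be shrunk so that the increasing enumeration of its indices is a witness. The numbering of displayed properties runs through the whole paper.
\end{conventions}

\section{Proof of Theorem \ref{main}}

We begin with some easy facts about closed relations.

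\begin{remark}\label{closed}
If $x_\alpha$ are points and $C_\beta$ are closed sets in a second countable space, then $\{(\alpha,\beta):x_\alpha\in C_\beta\}$ is closed. Given countably many closed relations, there are distinct $x_\alpha\in2^\omega$ which turn each of them into a closed subset of $\{x_\alpha:\alpha<\wo\}^2$.
\end{remark}

For the first statement use the rectangles $\{\alpha:x_\alpha\in U\}\times\{\beta:U\cap C_\beta=\emptyset\}$ with $U$ basic open. For the second let $x_\alpha$ record the membership of $\alpha$ in the sides of the given rectangles, and in countably many sets separating the points of $\wo$. We say that the $x_\alpha$ \emph{represent} the relations.

\begin{remark}\label{refine}
Suppose $R$ is thin with complement $\bigcup_{i<\omega}A_i\times B_i$. If $A,B$ are uncountable, then for some $i$ both $A\cap A_i$ and $B\cap B_i$ are uncountable. Hence a finite union of thin closed relations is thin and closed.
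\end{remark}

To see this, discard from $A$ and $B$ all the countable sets $A\cap A_i$ and $B\cap B_i$ respectively, and pick a remaining pair outside $R$.

\begin{lemma}[cf.\ \cite{AS}]\label{near}
For an almost disjoint family $\{a_\alpha:\alpha<\wo\}$ the relations $Q_n=\{(\alpha,\beta):|a_\alpha\cap a_\beta|\le n\}$ are closed. They are all thin iff the family is near-Luzin.
\end{lemma}

\begin{proof}
They are closed by remark \ref{closed}, and a failure of near-Luzin gives a rectangle with uncountable sides in some $Q_n$. Suppose the family is near-Luzin. For finite $w$ the relation $a_\alpha\cap a_\beta\subset w$ is thin, and its complement is $\bigcup_{i\notin w}\{\alpha:i\in a_\alpha\}^2$. So by remark \ref{refine} we can shrink any uncountable $A,B$, keeping them uncountable, until all $a_\alpha$ with $\alpha\in A\cup B$ share a point outside $w$. Doing this $n+1$ times shows $A\times B\not\subset Q_n$.
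\end{proof}

Thus \ref{equiv}(b) implies \ref{equiv}(a): apply it to the relations $Q_n$ of a near-Luzin subfamily of size $\wo$.

Now assume OCA and $\mathfrak p>\wo$. We prove \ref{equiv}(b). By remark \ref{refine} we may assume that the $R_k$ are symmetric and increase with $k$. Let $x_\alpha$ represent them, and put $F_{\beta,k}=\{\gamma<\wo:(\gamma,\beta)\in R_k\}$.

OCA is used only in the next lemma. Attaching a free parameter to each vertex, in order to rule out a countable coloring, is an idea taken from Moore's proof that OCA implies OCA$_\infty$ \cite{M}.

\begin{lemma}\label{isolate}
There is an uncountable $Y\subset\wo$ such that
\property{1}{if $\alpha\le\beta$ are in $Y$ and $k<\omega$, then there is a finite $s\subset x_\alpha$ such that no $\gamma\in Y\cap F_{\beta,k}$ other than $\alpha$ has $s\subset x_\gamma$.}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the countable set of clopen subsets of $2^\omega$, with the discrete topology. Say that $U\in\mathcal C$ \emph{misses} $F\subset\wo$ iff $x_\gamma\notin U$ for all $\gamma\in F$. Let $Z\subset2^\omega\times\mathcal C^\omega$ consist of the pairs $(x_\alpha,N)$ such that, for each $\beta\ge\alpha$ and each $k$, $N(n)$ misses $F_{\beta,k}$ for all large $n$. Join $(x,N)$ to $(x',N')$ iff
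$$x\ne x',\qquad x'\in N(\Delta(x,x')),\qquad x\in N'(\Delta(x,x')).$$
This graph is open.

An uncountable clique has the form $\{(x_\alpha,N_\alpha):\alpha\in Y\}$, and this $Y$ has property 1. Indeed, take $s=x_\alpha\res n_0$, where $N_\alpha(n)$ misses $F_{\beta,k}$ for all $n\ge n_0$. So by OCA it is enough to derive a contradiction from $Z=\bigcup_mH_m$ with each $H_m$ independent.

Fix $\alpha$. Let $\mathbb P_\alpha$ consist of the triples $(t,E,k)$ with $t\in\mathcal C^{<\omega}$, $E\in[\wo\setminus\alpha]^{<\omega}$ and $k<\omega$. Put $(t',E',k')\le(t,E,k)$ iff $t'\supset t$, $E'\supset E$, $k'\ge k$, and every new entry of $t'$ misses $\bigcup_{\beta\in E}F_{\beta,k}$. This order is $\sigma$-centered. We can always append $\emptyset$ to $t$, enlarge $E$, and increase $k$. So a filter meeting $\wo$ suitable dense sets yields an $N$ with $(x_\alpha,N)\in Z$.

Call $t$ \emph{$(\alpha,m)$-possible} iff $t\subset N$ for some $N$ with $(x_\alpha,N)\in H_m$. If for every $m$ the conditions whose first coordinate is not $(\alpha,m)$-possible were dense, then $\mathfrak p>\wo$ would give a point of $Z$ in no $H_m$. So there are $m_\alpha$ and a condition $(t_\alpha,E_\alpha,k_\alpha)$ all of whose extensions have $(\alpha,m_\alpha)$-possible first coordinate.

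Pass to an uncountable $A$ on which $m_\alpha=m$, $t_\alpha=t$, $k_\alpha=k$ and $x_\alpha\res|t|$ are constant, and on which the sets $E_\alpha=\{\beta_i(\alpha):i<l\}$ are pairwise disjoint and of the same size. Disjointness can be arranged since $E_\alpha\cap\alpha=\emptyset$. Each $\beta_i$ is 1-1, so the relation $\alpha'\in F_{\beta_i(\alpha),k}$ on $A$ is thin and closed. Apply remark \ref{refine} to these relations, their inverses and the diagonal. We get distinct $\alpha,\alpha'\in A$ with
$$\alpha'\notin\bigcup_{\beta\in E_\alpha}F_{\beta,k},\qquad \alpha\notin\bigcup_{\beta\in E_{\alpha'}}F_{\beta,k}.$$

Let $n=\Delta(x_\alpha,x_{\alpha'})\ge|t|$. Since $R_k$ is closed, some clopen $U\ni x_{\alpha'}$ misses the first of these unions. Extend $t$ by empty sets and then put $U$ in place $n$. The result is $(\alpha,m)$-possible, so there is $(x_\alpha,N)\in H_m$ with $x_{\alpha'}\in N(n)$. Symmetrically there is $(x_{\alpha'},N')\in H_m$ with $x_\alpha\in N'(n)$. These two points of $H_m$ are joined, a contradiction.
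\end{proof}

Fix such a $Y$ and let $D_{\beta,k}=Y\cap\beta\cap F_{\beta,k}$ for $\beta\in Y$. By property 1, $D_{\beta,k}$ does not accumulate at points of $Y$ up to $\beta$. The symmetry of $R_k$ lets us deal with the points above $\beta$ by refining the topology.

\begin{lemma}\label{locfin}
There are points $y_\gamma$ $(\gamma\in Y)$ in a Cantor space such that
\property{2}{if $\beta,\gamma\in Y$ and $k<\omega$, then $y_\gamma$ has a clopen neighborhood $U$ for which $\{\alpha\in D_{\beta,k}:y_\alpha\in U\}$ is finite.}
\end{lemma}

\begin{proof}
Let $y_\gamma=(x_\gamma,I_\gamma)\in2^\omega\times\mathcal P(2^{<\omega}\times\omega)$, where
$$I_\gamma=\{(s,k):\text{every }\eta\in Y\cap F_{\gamma,k}\text{ with }s\subset x_\eta\text{ satisfies }\eta<\gamma\}.$$
For $\gamma\le\beta$, property 2 follows from property 1.

Suppose $\beta<\gamma$. Property 1, applied to this pair, gives $s\subset x_\beta$ with $(s,k)\in I_\gamma$. Let $U=\{(x,I):(s,k)\in I\}$. If $\alpha\in D_{\beta,k}$, then $\beta\in Y\cap F_{\alpha,k}$, $s\subset x_\beta$ and $\beta>\alpha$. So $(s,k)\notin I_\alpha$, that is, $y_\alpha\notin U$.
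\end{proof}

We now finish the proof. Let $\mathcal U$ be the set of clopen subsets of the space of lemma \ref{locfin}. Consider the $\wo$ sets
$$\{U\in\mathcal U:y_\gamma\in U\}\times\omega,\qquad
\{U\in\mathcal U:\{\alpha\in D_{\beta,k}:y_\alpha\in U\}\text{ is finite}\}\times\omega.$$
By property 2, any finitely many of them have infinite intersection. As $\mathfrak p>\wo$, they have an infinite pseudo-intersection $\{(U_j,n_j):j<\omega\}$, listed without repetitions. Each $y_\gamma$ is in almost all $U_j$, so for some $j_0$ the set
$$Y'=\{\gamma\in Y:y_\gamma\in U_j\text{ for all }j\ge j_0\}$$
is uncountable. Given $\beta\in Y'$ and $k$, any large enough $j$ shows that $Y'\cap D_{\beta,k}$ is finite. So $Y'$ is as required in \ref{equiv}(b), and theorem \ref{main} is proved.

\section{Proof of Theorem \ref{equiv}}

We saw in section 1 that (b) implies (a). For the converse we code closed relations by almost disjoint families. The first lemma does not assume thinness, because section 4 applies it to relations which are not thin.

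\begin{lemma}\label{code}
Let $R_0\subset R_1\subset\cdots$ be symmetric closed relations which cover all pairs of distinct countable ordinals. Let $x_\alpha$ represent them, and let $c(\alpha,\beta)=\min\{n:(\alpha,\beta)\in R_n\}$. There are an almost disjoint family $\{a_\alpha:\alpha<\wo\}$ on a countable set and finite sets $w_0\subset w_1\subset\cdots$ such that
\property{3}{if $\alpha\ne\beta$, then $|(a_\alpha\cap a_\beta)\setminus w_{\Delta(x_\alpha,x_\beta)}|=c(\alpha,\beta)$.}
\end{lemma}

\begin{proof}
Call a two-element set $\{s,t\}\subset2^m$ \emph{$n$-good} iff $m\ge n$ and no $(\alpha,\beta)\in R_n$ has $s\subset x_\alpha$ and $t\subset x_\beta$. Call it \emph{$n$-minimal} iff, in addition, no $\{s\res l,t\res l\}$ with $l<m$ is $n$-good. Let
$$a_\alpha=\{x_\alpha\res m:m<\omega\}\cup\{(n,\{s,t\}):\{s,t\}\text{ is $n$-minimal and }s\subset x_\alpha\}.$$
Let $w_d$ consist of those points of $\bigcup_\alpha a_\alpha$ which involve only sequences of length at most $d$. It is finite because of the requirement $m\ge n$.

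Fix $\alpha\ne\beta$ and let $d=\Delta(x_\alpha,x_\beta)$. The points of $a_\alpha\cap a_\beta$ outside $w_d$ are exactly the pairs $(n,\{x_\alpha\res m,x_\beta\res m\})$ whose second coordinate is $n$-minimal. If $(\alpha,\beta)\in R_n$ there is no such $m$. Otherwise there is exactly one, since $R_n$ is closed. This gives property 3, and with it almost disjointness.
\end{proof}

\begin{lemma}\label{thincode}
Let $R_n$ $(n<\omega)$ be thin and closed. There are a near-Luzin family $\{a_\alpha:\alpha<\wo\}$, distinct $x_\alpha\in2^\omega$ and finite sets $w_0\subset w_1\subset\cdots$ such that
\property{4}{if $\alpha\ne\beta$ and $(\alpha,\beta)\in R_n$, then $|(a_\alpha\cap a_\beta)\setminus w_{\Delta(x_\alpha,x_\beta)}|\le n$.}
\end{lemma}

\begin{proof}
Let $Q_n$ be the relations of lemma \ref{near} for some Luzin family. Apply lemma \ref{code} to the thin closed relations $R_n'=Q_n\cup\bigcup_{m\le n}(R_m\cup R_m^{-1})$. Property 4 follows from property 3. Also $|a_\alpha\cap a_\beta|\le n$ implies $(\alpha,\beta)\in R_n'$, so the family is near-Luzin by lemma \ref{near}.
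\end{proof}

The error term $w_\Delta$ leaves some convergent sequences uncontrolled. The next lemma removes them.

\begin{lemma}\label{compact}
Let $y_\alpha\in2^\omega$ $(\alpha<\wo)$ be distinct. For $\xi<\wo$ let $E_\xi\subset\wo$ be countable, with $\{y_\alpha:\alpha\in E_\xi\}$ compact. There is a near-Luzin family $\{a_\alpha:\alpha<\wo\}$ such that, whenever $\{a_\alpha:\alpha\in Y\}$ is Luzin$^*$, all the sets $Y\cap E_\xi$ are finite.
\end{lemma}

\begin{proof}
List $\{E_\xi:\xi\le\beta\}$ as $\{E^\beta_n:n<\omega\}$. The relations $\alpha\in E^\beta_n$ are closed by remark \ref{closed}, and are clearly thin. Apply lemma \ref{thincode} to them.

Suppose $\{a_\alpha:\alpha\in Y\}$ is Luzin$^*$ and $Y\cap E_\xi$ is infinite. All but countably many $\beta\in Y$ are above $\xi$ and come after all of $Y\cap E_\xi$ in the Luzin$^*$ enumeration. For such a $\beta$ and any $d$, property 4 shows that only finitely many $\alpha\in Y\cap E_\xi$ have $\Delta(x_\alpha,x_\beta)\le d$. So $\{x_\alpha:\alpha\in Y\cap E_\xi\}$ converges to $x_\beta$. This cannot happen for two different $\beta$.
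\end{proof}

Now assume \ref{equiv}(a), and let $R_n$ be thin and closed. Take the family of lemma \ref{thincode} and a subfamily $\{a_\alpha:\alpha\in Y\}$ which is Luzin$^*$ in its increasing enumeration. For $\beta\in Y$ and $n<\omega$ put
$$E_{\beta,n}=\{\beta\}\cup\{\alpha\in Y\cap\beta:(\alpha,\beta)\in R_n\}.$$
By property 4 the set $\{x_\alpha:\alpha\in E_{\beta,n}\}$ is finite or converges to $x_\beta$, so it is compact. Use lemma \ref{compact}, with $Y$ in place of $\wo$, and apply (a) again. We get an uncountable $Y'\subset Y$ meeting each $E_{\beta,n}$ in a finite set. This proves (b).

The argument uses Luzin$^*$ and not just Luzin, and we have not been able to settle the following.

\begin{question}
If every near-Luzin family has a Luzin subfamily, must every near-Luzin family have a Luzin$^*$ subfamily?
\end{question}

\section{Proof of Theorem \ref{sharp}}

Part (a) is quick. Parts (b) and (c) come from a single iteration.

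\begin{proof}[Proof of \ref{sharp}(a)]
Start from CH, and fix a $<^*$-increasing unbounded sequence $\langle f_\alpha:\alpha<\wo\rangle$ of increasing functions in $\omega^\omega$. Todorcevic \cite{T} proved that for any such sequence
\property{5}{every uncountable subset of $\wo$ contains $\alpha<\beta$ with $f_\alpha\le f_\beta$ everywhere.}
Knaster forcing preserves property 5. For, given a name for a counterexample, we can take uncountably many pairwise compatible conditions forcing distinct ordinals into it, and these ordinals are a counterexample in the ground model. So property 5 holds after the usual Knaster iteration which forces $\MA$ for Knaster partial orders.

In that model apply lemma \ref{thincode} with every $R_n$ equal to the relation $f_\alpha\le f_\beta$. This is closed, and it is thin because it implies $\alpha\le\beta$. Suppose $\{a_\alpha:\alpha\in Y\}$ is Luzin in its increasing enumeration. By property 5 there are uncountably many disjoint pairs $\beta_\xi<\gamma_\xi$ in $Y$ with $f_{\beta_\xi}\le f_{\gamma_\xi}$. We may assume that, for some $d$, the sequences $x_{\beta_\xi}\res d$ and $x_{\gamma_\xi}\res d$ are different and do not depend on $\xi$.

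If $f_{\beta_\eta}\le f_{\beta_\xi}$, then $\beta_\eta<\gamma_\xi$ and $f_{\beta_\eta}\le f_{\gamma_\xi}$. So $a_{\beta_\eta}\cap a_{\gamma_\xi}\subset w_d$, by property 4 with $n=0$. Hence for each $\xi$ there are only finitely many such $\eta$. The free set lemma for finite set mappings now contradicts property 5.
\end{proof}

\begin{definition}
A \emph{reflecting system} is a sequence $\mathcal R=\langle\mathcal R_\delta:\delta<\wo\rangle$, where $\mathcal R_\delta$ is a countable set of pairs $(D,K)$ with $D\subset\delta$ and $K\subset\wo$, such that for each $W\subset\wo$ there are club many $\delta$ satisfying
\property{6}{if $(D,K)\in\mathcal R_\delta$ and $W\cap K\ne\emptyset$, then $W\cap D$ is infinite.}
\end{definition}

The levelwise union of two reflecting systems is reflecting. Below, $S\subset2^{<\wo}$ is a Suslin tree, closed under initial segments, in which each node has two immediate successors and has extensions on all higher levels. A $\diamondsuit^*$-sequence consists of countable sets $\mathcal N_\delta\subset\mathcal P(\delta)$ such that each $W\subset\wo$ has $W\cap\delta\in\mathcal N_\delta$ for club many $\delta$.

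\begin{lemma}\label{step}
Assume $\diamondsuit^*$. Let $\mathcal R$ be a reflecting system, $G$ an open graph on $2^\omega$, and $Z\subset2^\omega$ a set on which $G$ is not countably chromatic. Some ccc partial order of size $\wo$ adds an uncountable clique in $Z$, keeps $S$ Suslin, and keeps $\mathcal R$ reflecting.
\end{lemma}

\begin{proof}
The partial order and sublemma \ref{fubini} come from Todorcevic's consistency proof for OCA \cite{T}. What has to be added is the preservation of $\mathcal R$.

Recursively choose increasing countable $M_\delta\prec H(\omega_2)$ and points $z_\delta\in Z$. The model $M_\delta$ contains $G$, $\mathcal N_\delta$, $\langle z_\xi:\xi<\delta\rangle$ and every $D$ occurring in $\mathcal R_\delta$. The point $z_\delta$ lies in no $G$-independent set belonging to $M_\delta$. Note that every real is in some $M_\delta$.

Let $\mathbb Q$ consist of the finite $q\subset\wo$ such that $\{z_\alpha:\alpha\in q\}$ is a clique, ordered by reverse inclusion. For $u\in[\wo]^k$ let $z_u\in(2^\omega)^k$ list the $z_\alpha$, $\alpha\in u$, in increasing order of $\alpha$. Two $k$-tuples are \emph{adjacent} iff their $i$th entries are joined in $G$ for each $i<k$. A \emph{box} is a finite product of basic open sets.

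\begin{sublemma}\label{fubini}
If $F\subset(2^\omega)^k$, $F\in M_\delta$, $u\in[\wo\setminus\delta]^k$ and $z_u\in F$, then some member of $F$ is adjacent to $z_u$.
\end{sublemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $z_u=\bar z^\frown z_\alpha$, where $\alpha=\max u$. The set $F_0=\{y:\bar z^\frown y\in F\}$ is in $M_\alpha$. Its points with no neighbor in $F_0$ form an independent set in $M_\alpha$, so $z_\alpha$ has a neighbor in $F_0$. Take a basic open $U$ around this neighbor, all of whose points are joined to $z_\alpha$. Apply the induction hypothesis to $\{\bar w:\exists y\in U\ \bar w^\frown y\in F\}$, which is in $M_\delta$ and contains $\bar z$.
\end{proof}

If $r\cup u\in\mathbb Q$, then $z_u$ lies in a box $O$ such that any two points from different factors of $O$ are joined. If also $r\cup u'\in\mathbb Q$, and $z_{u'}\in O$ is adjacent to $z_u$, then $r\cup u\cup u'\in\mathbb Q$.

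We first show that $\mathbb Q$ is ccc after forcing with $S$. There, take an uncountable $\Delta$-system of conditions $r\cup u_\xi$ with root $r$, all with the same box $O$. Since $S$ adds no reals, the closure $F$ of the set of all $z_{u_\xi}$ is in some $M_\delta$. Take $\xi$ with $u_\xi\cap\delta=\emptyset$. By the sublemma and the openness of $G$, some $z_{u_\eta}$ is adjacent to $z_{u_\xi}$. So two of the conditions are compatible. Hence $S\times\mathbb Q$ is ccc, which means that $\mathbb Q$ is ccc and keeps $S$ Suslin. By ccc some condition forces that the generic clique is uncountable. The required partial order is the part of $\mathbb Q$ below that condition.

It remains to show that $\mathbb Q$ preserves $\mathcal R$. Let $\dot W$ name a subset of $\wo$. For finite $r\subset\wo$ and a box $U$ put
$$W(r,U)=\{\xi:\exists u\ (z_u\in U,\ r\cup u\in\mathbb Q\text{ and }r\cup u\Vdash\xi\in\dot W)\}.$$
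There is a club of $\delta$ such that, for all $r\in[\delta]^{<\omega}$, property 6 holds at $\delta$ for every $W(r,U)$, and $\langle W(r,U)\cap\delta:U\text{ a box}\rangle\in M_\delta$. For the second requirement, code $\langle W(r,U):U\text{ a box}\rangle$ by one subset of $\wo$ and use $\diamondsuit^*$.

Fix such a $\delta$, a pair $(D,K)\in\mathcal R_\delta$, a finite set $e$, and a condition $q$ forcing some $\xi\in K$ into $\dot W$. It suffices to extend $q$ so as to force a member of $D\setminus e$ into $\dot W$. Let $r=q\cap\delta$ and $u=q\setminus\delta$, and take $O$ as above. The set
$$F=\{\bar w\in O:W(r,U)\cap D\text{ is infinite for every box }U\ni\bar w\}$$
belongs to $M_\delta$. It contains $z_u$ by property 6, since $\xi\in W(r,U)\cap K$ whenever $z_u\in U$. By the sublemma there is a box $U\subset O$ which meets $F$ and consists of tuples adjacent to $z_u$. Pick $\zeta\in W(r,U)\cap D\setminus e$, with witness $u'$. Then $q\cup u'$ is a condition, and it forces $\zeta\in\dot W$.
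\end{proof}

\begin{lemma}\label{model}
Assume $V=L$ and let $\mathcal R$ be a reflecting system. In some ccc extension OCA holds, $\mathfrak p>\wo$, $S$ is Suslin and $\mathcal R$ is reflecting.
\end{lemma}

\begin{proof}
We use a finite support iteration $\langle\mathbb P_\gamma:\gamma\le\omega_2\rangle$ of ccc partial orders of size $\wo$. At a stage $\gamma$ of cofinality $\wo$, a diamond sequence on these stages proposes a name for a pair $(Z,G)$. If $G$ is an open graph which is not countably chromatic on $Z$, we apply lemma \ref{step}. At the other stages we force with all $\sigma$-centered partial orders of size $\wo$, each cofinally often. We must check that the hypotheses of lemma \ref{step} persist.

For $\gamma<\omega_2$, $\mathbb P_\gamma$ is ccc and has a dense subset which we may identify with a subset of $\wo$. So a set $W\subset\wo$ in the extension has a name $\tau\subset\wo\times\wo$ such that $\tau\cap(\delta\times\delta)$ names $W\cap\delta$ for club many $\delta$. The values of the names coded in $\mathcal N_\delta$ therefore form a $\diamondsuit^*$-sequence.

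A partial order $\bigcup_j\mathbb Q_j$, with each $\mathbb Q_j$ centered, keeps $S$ Suslin. It also preserves $\mathcal R$. Indeed, given $\dot W$, let $W_j$ be the set of ordinals forced into $\dot W$ by members of $\mathbb Q_j$. Take $\delta$ at which all $W_j$ satisfy property 6, and $(D,K)\in\mathcal R_\delta$. If $q\in\mathbb Q_j$ forces a member of $K$ into $\dot W$, then $W_j\cap D$ is infinite, and each of its members is forced into $\dot W$ by a condition compatible with $q$.

Now let $\gamma\le\omega_2$ be a limit. Applying the $\Delta$-system lemma to supports shows that $S\times\mathbb P_\gamma$ is ccc, since $S\times\mathbb P_\eta$ is ccc for all $\eta<\gamma$. Let $\dot W$ be a $\mathbb P_\gamma$-name for a subset of $\wo$. For each $\xi$ fix an antichain $A_\xi$ which is maximal among conditions forcing $\xi\in\dot W$. For $\eta<\gamma$ let $\dot W_\eta$ be the $\mathbb P_\eta$-name for
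$$\{\xi:p\res\eta\text{ is in the generic filter for some }p\in A_\xi\}.$$
By induction and ccc, there is a ground model club $C_\eta$ on which $\dot W_\eta$ is forced to satisfy property 6. Take a countable elementary submodel $M$ of a large $H(\theta)$ containing all these sequences, and let $\delta=M\cap\wo$. We show that $\dot W$ is forced to satisfy property 6 at $\delta$.

Let $(D,K)\in\mathcal R_\delta$, let $e$ be finite, and let $q$ extend a member of $A_\xi$ for some $\xi\in K$. Choose $\eta\in M\cap\gamma$ above $\operatorname{supp}(q)\cap M$. Then $\delta\in C_\eta$ and $q\res\eta\Vdash\xi\in\dot W_\eta$. So there are $\zeta\in D\setminus e$ and $p\in A_\zeta$ such that $p\res\eta$ is compatible with $q\res\eta$. Since $\zeta\in M$ and $A_\zeta$ is countable, $\operatorname{supp}(p)\subset M$. Thus the supports of $p$ and $q$ are disjoint from $\eta$ on, and $p$ is compatible with $q$, as required.

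In the final model clearly $\mathfrak p>\wo$. OCA holds by the usual reflection argument \cite{T}, which we recall. It suffices to treat sets $Z\subset2^\omega$ and open graphs $G$ on $2^\omega$. The closure of an independent set is independent, so a countable coloring can be coded by a real. Suppose $G$ is not countably chromatic on $Z$. Then for all $\gamma$ of cofinality $\wo$ in some club, the restriction of the name of $Z$ to stage $\gamma$ names $Z\cap V^{\mathbb P_\gamma}$, and in $V^{\mathbb P_\gamma}$ the graph is not countably chromatic on this set. The diamond sequence guesses correctly at one such stage, and there we add an uncountable clique.
\end{proof}

For the rest of the section the ground model is $L$. In it we fix $S$, a $\diamondsuit^*$-sequence $\langle\mathcal N_\delta\rangle$, and distinct $y_\delta\in2^\omega$ $(\delta<\wo)$.

\begin{proof}[Proof of \ref{sharp}(c)]
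Given $\delta$, list the sets $B\in\mathcal N_\delta$ for which $y_\delta$ is in the closure of $\{y_\alpha:\alpha\in B\}$ as $B_j$ $(j<\omega)$, each infinitely often. Pick $\alpha_j\in B_j$ with $\Delta(y_{\alpha_j},y_\delta)\ge j$, and let $D_\delta=\{\alpha_j:j<\omega\}$. If there is no such $B$, let $D_\delta=\emptyset$.

For any $W\subset\wo$ there are club many $\delta$ such that $W\cap\delta\in\mathcal N_\delta$ and $\{y_\alpha:\alpha\in W\cap\delta\}$ is dense in $\{y_\alpha:\alpha\in W\}$. So the pairs $(D_\delta,\{\delta\})$ form a reflecting system. In the model of lemma \ref{model}, every stationary set therefore has infinite intersection with some $D_\delta$. There, apply lemma \ref{compact} to the sets $D_\delta\cup\{\delta\}$. Every Luzin$^*$ subfamily of the resulting family has a nonstationary set of indices, so countably many of them cannot cover it.
\end{proof}

For part (b) we need a different way of building near-Luzin families.

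\begin{lemma}\label{build}
Assume $\mathfrak b>\wo$. Let $x_\alpha\in2^\omega$ $(\alpha<\wo)$ be distinct. Let $\mathcal D$ and $\mathcal E$ each consist of at most $\wo$ countable subsets of $\wo$, and suppose that
\property{7}{$D\cap E$ is finite for $D\in\mathcal D$, $E\in\mathcal E$;}
\property{8}{for $D\in\mathcal D$, no $x_\beta$ is an accumulation point of $\{x_\alpha:\alpha\in D\}$;}
\property{9}{every uncountable subset of $\wo$ has infinite intersection with some member of $\mathcal D$ and with some member of $\mathcal E$.}
Then some near-Luzin family has no Luzin subfamily.
\end{lemma}

\begin{proof}
Write $\mathcal D=\{D_\xi:\xi<\wo\}$ and $\mathcal E=\{E_\xi:\xi<\wo\}$. For each $\beta$ choose $D^\beta_0\subset D^\beta_1\subset\cdots$ with union $\beta$. Each of these is to be a finite union of singletons and sets $D_\xi\cap\beta$, and each $D_\xi\cap\beta$ with $\xi<\beta$ is to be contained in one of them. By property 7 and diagonalization, some $E^\beta\subset\beta$ almost contains each $E_\xi\cap\beta$ with $\xi<\beta$ and meets each $D^\beta_i$ in a finite set. Fix a 1-1 map $j_\beta:E^\beta\to\omega$.

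Let $T^\beta_i=\{x_\alpha\res l:\alpha\in D^\beta_i,\ l<\omega\}$. For $\gamma\ge\beta$, property 8 gives $g_\gamma\in\omega^\omega$ with $x_\gamma\res g_\gamma(i)\notin T^\beta_i$ for all $i$. Take $h$ eventually dominating all $g_\gamma$, and put
$$J_\beta=2^{<\omega}\setminus\bigcup_i\{t\in T^\beta_i:|t|\ge h(i)\}.$$
Then each $J_\beta\cap T^\beta_i$ is finite, while $J_\beta$ contains almost all initial segments of each $x_\gamma$ with $\gamma\ge\beta$.

For $\alpha\in E^\beta$ choose $l=l(\alpha,\beta)\ge j_\beta(\alpha)$ so large that $x_\beta\res l\in J_\alpha$, and that $x_\alpha\res l\not\subset x_\eta$ for all $\eta\in D^\beta_{j_\beta(\alpha)}\setminus\{\alpha\}$. The latter is possible by property 8. Define
$$a_\beta=\{(x_\beta\res|t|,\,t):t\in J_\beta\}\cup\{(x_\alpha\res l(\alpha,\beta),\,x_\beta\res l(\alpha,\beta)):\alpha\in E^\beta\}.$$
This is an infinite set of pairs of sequences of equal length.

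Only finitely many members of $a_\beta$ have a coordinate in $T^\beta_i$. Indeed, $T^\beta_i$ contains only finitely many initial segments of $x_\beta$ and finitely many members of $J_\beta$. It contains $x_\alpha\res l(\alpha,\beta)$ only if $\alpha\in E^\beta\cap D^\beta_i$ or $j_\beta(\alpha)<i$. On the other hand, if $\eta\in D^\beta_i$, every member of $a_\eta$ has a coordinate in $T^\beta_i$. So
$$a_\beta\cap\bigcup\{a_\eta:\eta\in D^\beta_i\}\text{ is finite.}$$

In particular the family is almost disjoint. Suppose $\{a_\alpha:\alpha\in Y\}$ is Luzin, and take $\xi$ with $Y\cap D_\xi$ infinite. Choose $\beta\in Y$ above $\xi$ and $D_\xi$ which comes after all of $Y\cap D_\xi$ in the Luzin enumeration. The last display then contradicts the Luzin property at $a_\beta$.

Finally let $A,B$ be uncountable. Take $\xi$ with $A\cap E_\xi$ infinite, and $\beta\in B$ above $\xi$ and $E_\xi$. For each of the infinitely many $\alpha\in A\cap E^\beta$, the pair $(x_\alpha\res l(\alpha,\beta),x_\beta\res l(\alpha,\beta))$ is in $a_\alpha\cap a_\beta$. The lengths of these pairs are unbounded. So the family is near-Luzin.
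\end{proof}

\begin{proof}[Proof of \ref{sharp}(b)]
We attach a reflecting system to $S$, apply lemma \ref{model}, and then force with $S$. The members of $\mathcal D$ will accumulate at points attached to nodes of $S$, which is why they can be preserved. But those nodes will lie off the generic branch.

For $t\in S$ choose $x_t\subset2^{<\omega}$ so that
\property{10}{$x_t$ contains only finitely many initial segments of $y_\delta$ iff $\delta<|t|$ and $t(\delta)=1$.}
To do this, list the countably many $y_\delta$ with $t(\delta)=1$ as $z_0,z_1,\dots$, without repetitions. Choose $l_i>\Delta(z_i,z_j)+1$ for all $j<i$, and delete from $2^{<\omega}$ the nodes $z_i\res l$ with $l\ge l_i$. If a node and one of its immediate successors are both deleted, they are deleted for the same $i$. So the only branches which lose almost all their nodes are the $z_i$.

Fix a metric on the Cantor space $\mathcal P(2^{<\omega})$. For $n<\omega$ let
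$$K_{\delta,n}=\{x\subset2^{<\omega}:y_\delta\res l\notin x\text{ for all }l\ge n\},$$
and let $K_{\delta,\omega}$ be the whole space. These sets are closed.

Let $P=\{(t,t')\in S^2:t\subset t'\}$ and $P_\delta=\{(t,t')\in P:|t'|<\delta\}$. Identify $P$ with $\wo$. We consider only the club many limit $\delta$ for which $P_\delta$ corresponds to $\delta$; for other $\delta$ put $\mathcal R_\delta=\emptyset$.

Fix $v\in S$ of length $\delta$. For $B\in\mathcal N_\delta$ let
$$B_v=\{\alpha:(v\res\alpha,v\res\alpha')\in B\text{ for some }\alpha'<\delta\}.$$
For $n\le\omega$, call $(B,n)$ \emph{active} iff for every $\gamma<\delta$ the closure of $\{x_{v\res\alpha}:\alpha\in B_v\setminus\gamma\}$ meets $K_{\delta,n}$. List the active pairs as $(B^j,n_j)$, each infinitely often. Choose $\alpha_j\in B^j_v$, strictly increasing and cofinal in $\delta$, with $x_{v\res\alpha_j}$ within $2^{-j}$ of $K_{\delta,n_j}$. Let $D_{v,n}=\{\alpha_j:n_j=n\}$. (If no pair is active, all $D_{v,n}$ are empty.) Then
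\property{11}{the sets $D_{v,n}$ $(n\le\omega)$ are pairwise disjoint, and have finite intersection with every $\gamma<\delta$;}
\property{12}{every point outside $K_{\delta,n}$ has a neighborhood containing $x_{v\res\alpha}$ for only finitely many $\alpha\in D_{v,n}$;}
\property{13}{if $(B,n)$ is active, then $B_v\cap D_{v,n}$ is infinite.}
Let $\mathcal R_\delta$ consist of the pairs $(\widehat D_{v,n},\widehat K_{v,n})$ with $|v|=\delta$ and $n\le\omega$, where
\begin{align*}
\widehat D_{v,n}&=\{(v\res\alpha,v\res\alpha'):\alpha\in D_{v,n},\ \alpha\le\alpha'<\delta\},\\
\widehat K_{v,n}&=\{(t,t')\in P:v\subset t,\ x_t\in K_{\delta,n}\}.
\end{align*}

We check that $\mathcal R$ is reflecting. Let $W\subset P$. For basic open $U$ and $\gamma<\wo$, consider the nodes $t'$ such that $(t,t')\in W$ for some $t$ with $|t|\ge\gamma$ and $x_t\in U$. The minimal ones form a countable antichain $A(U,\gamma)$. For club many $\delta$, $W\cap P_\delta\in\mathcal N_\delta$ and all $A(U,\gamma)$ with $\gamma<\delta$ lie below level $\delta$. Take such a $\delta$, and suppose $(s,s')\in W\cap\widehat K_{v,n}$, where $|v|=\delta$. For each $U\ni x_s$ and $\gamma<\delta$, the node $s'$ extends a member of $A(U,\gamma)$, which must be a proper initial segment of $v$. So $x_s$ witnesses that $(W\cap P_\delta,n)$ is active, and $W\cap\widehat D_{v,n}$ is infinite by property 13.

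Let $V_1$ be the model of lemma \ref{model}, and let $b\in2^{\wo}$ be an $S$-generic branch over $V_1$. Since $S$ is ccc and adds no reals, $\mathfrak b>\wo$ in $V_1[b]$.

OCA also holds in $V_1[b]$. This use of a Suslin tree is due to Farah \cite{F}, and the argument is short. Suppose $s$ forces that an open graph $G$, which we may take in $V_1$, is not countably chromatic on $\dot Z\subset2^\omega$. Then $G$ is not countably chromatic on the set of reals forced into $\dot Z$ by extensions of $s$. So in $V_1$ there are a clique $\{z_\xi:\xi<\wo\}$ and nodes $t_\xi\supset s$ with $t_\xi\Vdash z_\xi\in\dot Z$. By ccc, some extension of $s$ forces $t_\xi\subset b$ for uncountably many $\xi$.

In $V_1[b]$ we apply lemma \ref{build} to the distinct points $(x_{b\res\alpha},y_\alpha)$ of a Cantor space, and to
$$\mathcal D=\{D_{b\res\delta,n}:b(\delta)=0,\ n<\omega\},\qquad\mathcal E=\{D_{b\res\delta,\omega}\}_\delta.$$
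Property 7 follows from property 11. If $b(\delta)=0$ and $n<\omega$, then by property 10 no $x_{b\res\beta}$ is in $K_{\delta,n}$. So property 8 follows from property 12.

For property 9, suppose $s$ forces that $\dot Y\subset\wo$ is uncountable. In $V_1$ let $W=\{(t,t')\in P:t'\Vdash|t|\in\dot Y\}$. Take $\delta>|s|$ in our club at which $W$ satisfies property 6, and $v\supset s$ of length $\delta$. There is $(t,t')\in W$ with $v^\frown1\subset t$. By property 10 this pair is in $\widehat K_{v,n}$ for some $n<\omega$. It is also in $\widehat K_{v,\omega}$. So $W$ has infinite intersection with $\widehat D_{v,n}$ and with $\widehat D_{v,\omega}$.

We may choose $\delta$ so that property 6 also holds for each of the sets $\{(t,t')\in W:|t|\ge\gamma\}$, $\gamma<\delta$. The same argument applies to these sets, so the first coordinates in both intersections have lengths cofinal in $\delta$. Hence $v$ forces that $\dot Y\cap D_{v,n}$ and $\dot Y\cap D_{v,\omega}$ are infinite. Its other successor $v^\frown0$ forces in addition that $D_{v,n}\in\mathcal D$ and $D_{v,\omega}\in\mathcal E$. By density property 9 holds, and lemma \ref{build} completes the proof.
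\end{proof}

\section{An anti-Luzin family without tree subfamilies}

We prove somewhat more than theorem \ref{notree}.

\begin{definition}
An almost disjoint family $\mathcal B$ is \emph{countably separated} iff there are sets $z_i$ $(i<\omega)$ such that for all distinct $a,b\in\mathcal B$ there is $i$ with $a\setminus z_i$ and $b\cap z_i$ finite.
\end{definition}

A tree family is countably separated by the cones above the nodes of its tree. For, the branches belonging to distinct $a,b$ have finite intersection, and we can use the first node which lies on the branch of $a$ but not on that of $b$. The $\mathbb R$-embeddable families of \cite{GHK1} are also countably separated, by preimages of rational intervals.

\begin{theorem}
There is an anti-Luzin family with no uncountable countably separated subfamily.
\end{theorem}

Like the CH examples of \cite{RS} and \cite{BGP}, ours is indexed by an Aronszajn tree. Lemma \ref{code} takes the place of their diagonalization.

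\begin{proof}
Fix an Aronszajn tree $T\subset2^{<\wo}$, closed under initial segments, with an uncountable antichain $\{t_\alpha:\alpha<\wo\}$. Such trees exist in ZFC. Write $t_\alpha\wedge t_\beta$ for the longest common initial segment. For each $\alpha$ list the proper initial segments of $t_\alpha$ as $u_i(\alpha)$ $(i<\omega)$, and let $F_k(\alpha)=\{u_i(\alpha):i\le k\}$. Put
$$R_k=\{(\alpha,\beta):\alpha\ne\beta\text{ and }t_\alpha\wedge t_\beta\in F_k(\alpha)\cap F_k(\beta)\}.$$
These relations are symmetric and increasing, and cover all pairs of distinct ordinals.

They are also closed. Let $\varepsilon_i(\alpha)$ be the bit which follows $u_i(\alpha)$ in $t_\alpha$. Then $(\alpha,\beta)\in R_k$ iff for some $i,j\le k$
$$(u_i(\alpha),\varepsilon_i(\alpha))=(u_j(\beta),1-\varepsilon_j(\beta)).$$
Each of these equations defines a closed relation: inject $T\times2$ into $2^\omega$ and use remark \ref{closed}. Let $\{a_\alpha:\alpha<\wo\}$ and $x_\alpha$ be given by lemma \ref{code}.

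We show that the family is anti-Luzin. Let $Y\subset\wo$ be uncountable. On every level of $T$ some node lies below uncountably many $t_\alpha$ with $\alpha\in Y$. These nodes cannot form a chain. So there are a node $u$ and uncountable $A,B\subset Y$ with $t_\alpha\wedge t_\beta=u$ for all $\alpha\in A$, $\beta\in B$. Shrink $A$ and $B$ so that, for a fixed $k$, $u\in F_k(\alpha)$ for all $\alpha\in A\cup B$, and so that $\Delta(x_\alpha,x_\beta)$ is constant on $A\times B$. By property 3, $|a_\alpha\cap a_\beta|$ is bounded on $A\times B$. By lemma \ref{near}, $\{a_\alpha:\alpha\in Y\}$ is not near-Luzin.

\begin{sublemma}
If $A\times B\subset R_k$, then $\{t_\alpha\wedge t_\beta:\alpha\in A,\ \beta\in B\}$ is countable.
\end{sublemma}

\begin{proof}
Suppose the pairs $(\alpha_\xi,\beta_\xi)\in A\times B$ $(\xi<\wo)$ have distinct meets $m_\xi$. We may assume that the sets $F_k(\alpha_\xi)\cup F_k(\beta_\xi)$ form a $\Delta$-system with root $r$. Take $\gamma<\wo$ above the lengths of the nodes in $r$. Since the levels of $T$ are countable, there are $\xi\ne\eta$ such that $m_\xi$ and $m_\eta$ extend the same node of length $\gamma$. Then $t_{\alpha_\xi}\wedge t_{\beta_\eta}$ has length at least $\gamma$. But it lies in $F_k(\alpha_\xi)\cap F_k(\beta_\eta)\subset r$, a contradiction.
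\end{proof}

Now suppose that $\{a_\alpha:\alpha\in Y\}$ is countably separated by sets $z_i$. The pairs of distinct members of $Y$ are covered by the countably many rectangles
$$\{\alpha:a_\alpha\setminus z_i\subset w\}\times\{\beta:a_\beta\cap z_i\subset w\}\qquad(i<\omega,\ w\text{ finite}).$$
On such a rectangle $a_\alpha\cap a_\beta\subset w$, so by property 3 the rectangle is contained in $R_{|w|}$. By the sublemma, all meets of distinct $t_\alpha,t_\beta$ with $\alpha,\beta\in Y$ lie below some level $\gamma<\wo$. So each node of length $\gamma$ is extended by at most one $t_\alpha$ with $\alpha\in Y$, and $Y$ is countable.
\end{proof}

\end{document}
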